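\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\def\lrc{\lambda_{rc}}
\def\lrr{\lambda_{rr}}
\def\lcc{\lambda_{cc}}
\def\lrrc{\lambda_{rrc}}
\def\E{\mathbb{E}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\def\be{\mathbf{e}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\PG}{PG}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Tall Triple Arrays from Symmetric Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

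\begin{abstract}
We prove an existence theorem for non-extremal triple arrays. Let $(r\times c,v)$ be admissible for resolvable triple arrays, with $r\ge c^{1+\eps}$ and $c$ large. We show that a resolvable $(r\times c,v)$-triple array exists if and only if the associated symmetric 2-design on $r$ points exists. The construction of Gordeev and \"Ohman also requires a resolvable 2-design on $c$ points and a solution to an ordering problem. We obtain both of these from the divisibility conditions and the symmetric design alone.

In particular, for every large prime power $q$ there is a triple array with $q^4+q^2+1$ rows and $(q+1)(q^2+1)$ columns, a series of parameters which begins with $(21\times15,63)$. On these parameters we also construct non-extremal triple arrays that are not resolvable.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fill an $r\times c$ array with $v$ symbols so that no row or column repeats a symbol and each symbol is used $e=rc/v$ times. The result is an \emph{$(r\times c,v)$-triple array} if there are constants $\lrc,\lrr,\lcc$ such that
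\begin{enumerate}
\item[(RC)] each row shares $\lrc$ symbols with each column,
\item[(RR)] each row shares $\lrr$ symbols with each other row,
\item[(CC)] each column shares $\lcc$ symbols with each other column.
\end{enumerate}
We consider only \emph{non-trivial} parameters, $\max(r,c)<v<rc$. Then $v\ge r+c-1$ \cite{Bagchi,MPWY}, and the array is called \emph{extremal} when equality holds. Agrawal's conjecture \cite{Agrawal} says that, with one small exception, a symmetric 2-design is all that is needed for an extremal triple array to exist. Infinite series of extremal arrays were given by Preece, Wallis and Yucas \cite{PWY}, by Nilson and Cameron \cite{NC}, and recently by Bagchi and Bagchi \cite{BB}.

The first non-extremal example, on parameters $(7\times15,35)$, is due to McSorley, Phillips, Wallis and Yucas \cite{MPWY}. Building on its analysis by Yucas \cite{Yucas}, Gordeev and \"Ohman \cite{GO} introduced \emph{resolvable} triple arrays. Their method has three ingredients: a symmetric 2-design on the rows, a resolvable 2-design on the columns, and a solution to the \emph{ordering problem} of placing the symbols in cells. With resolutions found by Mathon and Rosa \cite{MR} and a computer search, they obtained arrays on a second parameter set, $(21\times15,63)$. All these non-extremal arrays are resolvable.

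The resolvable 2-design is a serious obstacle, however the ordering is done. It has $c$ points and blocks of size $e$. When $r>c$, the blocks are larger than $\sqrt c$, and there are fewer than $c^2$ of them. The existence theorems of Ray-Chaudhuri and Wilson \cite{RW} and of Keevash \cite{Keevash} concern blocks of fixed size. That of Kuperberg, Lovett and Peled \cite{KLP} allows any block size, but needs a number of blocks that is a large power of $c$, and does not give resolutions.

In the present paper we show that, for tall arrays, the symmetric design is the only ingredient needed. This is an analogue of Agrawal's conjecture for a range of non-extremal parameters. The terminology is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $c_0$ with the following property. Let $(r\times c,v)$ be a non-trivial parameter set admissible for resolvable triple arrays, with $c\ge c_0$ and $r\ge c^{1+\eps}$. Then a resolvable $(r\times c,v)$-triple array exists if and only if a symmetric 2-$(r,e,\lrrc)$ design exists.
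\end{theorem}

The proof is flexible enough to leave the class of resolvable arrays.

\begin{theorem}\label{thm:nonres}
In the setting of Theorem~\ref{thm:main}, suppose that $\lrrc=1$ and that a projective plane of order $e-1$ exists. Then there is also an $(r\times c,v)$-triple array that is not resolvable.
\end{theorem}

\begin{corollary}\label{cor:family}
For every sufficiently large prime power $q$, there are both resolvable and non-resolvable triple arrays with
\[
r=q^4+q^2+1,\qquad c=(q+1)(q^2+1),\qquad v=(q+1)(q^4+q^2+1).
\]
All of them are non-extremal.
\end{corollary}

For $q=2$ these are the parameters $(21\times15,63)$. To our knowledge, the required resolvable 2-design was not known for any larger $q$, and no non-resolvable non-extremal triple array was known on any parameters.

We reverse the order of the two steps in \cite{GO}. We first fix a \emph{skeleton}, which guarantees every property of a triple array except (CC). We then fill it at random and remove the errors in (CC) exactly, using pairs of almost identical parallel classes reserved in advance. Reserving such structures is the idea of the absorption method \cite{RRS,Keevash,GKLO}. Our moves are versions of the classical trades of Graver and Jurkat \cite{GJ}, and our use of integral flows for rounding follows Baranyai \cite{Baranyai}. The main difficulty is that there are far fewer blocks than pairs of columns, so each move must correct many errors at once.

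Section~\ref{sec:prelim} collects definitions and tools, and Section~\ref{sec:skel} introduces skeletons. Sections~\ref{sec:switch} and~\ref{sec:decomp} show how to correct errors. Section~\ref{sec:build} constructs a skeleton that permits these corrections. The results above are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Resolvable triple arrays}

Following \cite{GO}, a parameter set is \emph{admissible for resolvable triple arrays} if the numbers
\[
\lrc=e=\frac{rc}{v},\quad \lrr=\frac{c(e-1)}{r-1},\quad \lcc=\frac{r(e-1)}{c-1},\quad \lrrc=\frac{e(e-1)}{r-1},\quad k=\frac ce
\]
are integers. A triple array on such parameters is \emph{resolvable} if its symbols fall into $r$ classes of size $k$, so that the symbols of a class occur in the same rows and each column contains one symbol of each class. The sets of rows belonging to the $r$ classes then form a symmetric 2-$(r,e,\lrrc)$ design \cite[Section~5.1]{GO}. This is the `only if' part of Theorem~\ref{thm:main}.

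From now on, $\eps$ is fixed, the parameters satisfy the hypotheses of Theorem~\ref{thm:main}, and $c$ is sufficiently large.

\begin{lemma}\label{lm:params}
We have $e>c^{1/2}$, $r<c^2$ and $c^\eps\le k<c^{1/2}$. In particular, $\eps<1/2$.
\end{lemma}
\begin{proof}
Since $\lrrc\ge1$, we have $c<r<e^2<c^2$. It remains to bound $k$ from below. Modulo $c-1$, we have $k(e-1)\equiv1-k$ and $\lrrc k^2r=\lrrc k^2+c(c-k)\equiv\lrrc k^2-k+1$. As $c-1$ divides $r(e-1)$, it divides the positive integer $(k-1)(\lrrc k^2-k+1)$. Hence $c\le\lrrc k^3$, and $r-1<e^2/\lrrc\le ck$. Thus $k\ge r/c\ge c^\eps$.
\end{proof}

\subsection{Flows and concentration}

Put $\ell=\log c$ and $[n]=\{1,\dots,n\}$. We write $a\lesssim b$ if $a\le\ell^{O(1)}b$. All implied constants may depend on $\eps$. A quantity is \emph{negligible} if it is $c^{-\omega(1)}$, and an event holds \emph{with high probability} (whp) if it fails with negligible probability.

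We use three standard facts about flows; see \cite{Schrijver}.
\begin{itemize}
\item \emph{K\H onig's theorem.} A regular bipartite multigraph is a disjoint union of perfect matchings.
\item \emph{Rounding.} If a real function on the arcs of a digraph has integer net outflow at each vertex, then some integer function has the same net outflows and differs from it by less than $1$ on each arc.
\item \emph{Ore's theorem.} Let $\varphi$ be a non-negative integer function on the vertices of a bipartite graph, with the same sum on both sides. There is a subgraph with degrees $\varphi$ if and only if, for all sets $A$ on the first side and $B$ on the second, at least $\varphi(A)-\varphi(B)$ edges join $A$ to the complement of $B$.
\end{itemize}
We also use the Chernoff--Hoeffding bounds, for sampling with or without replacement, and the following consequence of the matrix Bernstein inequality \cite[Theorem~1.6]{Tropp}. Here $\|\cdot\|$ is the operator norm, and the scalar case is included.

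\begin{lemma}\label{lm:bern}
Let $Z_i$ be independent random matrices with $c^{O(1)}$ rows and columns. Suppose that $\|Z_i\|\le\beta$, and that $\sum\E Z_iZ_i^T$ and $\sum\E Z_i^TZ_i$ have norm at most $\sigma^2$. Then whp $\|\sum(Z_i-\E Z_i)\|=O(\ell\sigma+\ell^2\beta)$.
\end{lemma}

\subsection{Matrix norms}

For a real matrix $T$, let $\len(T)$ be the largest Euclidean length of a row or column, $|T|_\infty$ the largest absolute value of an entry, and $\|T\|_F$ the Frobenius norm. For $0<\theta\le1$, define
\[
\|T\|_{[\theta]}:=\max\Bigl\{\theta^{-1/2}\|T\|,\ (k/\theta)^{1/2}\len(T),\ (k/\theta)|T|_\infty\Bigr\},\qquad \|T\|_*:=\|T\|_{[1]}.
\]
Each of the following properties is checked separately for the three terms of the maximum.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} Passing to a submatrix, or to a block-diagonal part, does not increase $\|T\|_*$.
\item\label{N2} Multiplication by a matrix with absolute row and column sums at most $d$ increases $\|T\|_*$ by a factor of at most $d$.
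\item\label{N3} If each row and column has at most $d$ non-zero entries, then $\|T\|_*\le\max(d,k)|T|_\infty$.
\item\label{N4} $\|TT^T\|_*\le\theta\|T\|_{[\theta]}^2$.
\end{enumerate}
We write $J$ for the all-ones matrix and $\be_i$ for the standard basis vectors.

\section{Triple arrays via skeletons}\label{sec:skel}

Fix a symmetric 2-$(r,e,\lrrc)$ design. Its point set $U$ will index the rows. We call its blocks \emph{lines} and denote the set of lines by $X$. Let $\Gamma$ be the incidence graph, an $e$-regular bipartite graph on $X\cup U$. Let $\Omega$ be a set of $c$ columns.

\begin{definition}
A \emph{skeleton} assigns a perfect matching of $\Gamma$ to each column, so that each edge of $\Gamma$ is used by exactly $k$ columns. For a line $x$, the columns using a given edge at $x$ form a \emph{group}. This gives a partition $\cP_x$ of $\Omega$ into $e$ groups of size $k$.

A \emph{labelling} $F:\Omega\to[k]$ is \emph{compatible} with such a partition if it is bijective on each group. Its \emph{agreement matrix} $A(F)$ has $(j,j')$ entry $1$ if $F(j)=F(j')$, and $0$ otherwise.
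\end{definition}

\begin{construction}\label{constr}
Take a skeleton and, for each line $x$, a labelling $F_x$ compatible with $\cP_x$. If the matching of column $j$ joins the row $i$ to the line $x$, put the symbol $(x,F_x(j))$ in cell $(i,j)$.
\end{construction}

Set $\bar A:=I+\frac{e-1}{c-1}(J-I)$, so that $r\bar A=rI+\lcc(J-I)$.

\begin{proposition}\label{prop:constr}
If $\sum_xA(F_x)=r\bar A$, then Construction~\ref{constr} gives a resolvable $(r\times c,v)$-triple array.
\end{proposition}
\begin{proof}
By compatibility, row $i$ consists of the symbols $(x,y)$ with $i\in x$ and $y\in[k]$, each once. Column $j$ consists of the symbols $(x,F_x(j))$ with $x\in X$, each once. So there are $rk=v$ symbols, each used $e$ times. Two rows share $k\lrrc=\lrr$ symbols, and a row and a column share $e$. By hypothesis, two columns share $\lcc$. The sets $\{x\}\times[k]$ are the classes required for resolvability.
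\end{proof}

For Youden rectangles, taking one matching per row from K\H onig's theorem is the classical ordering method \cite{SH}. Here too a skeleton is easy to find, for instance by repeating a 1-factorization of $\Gamma$ $k$ times. But two columns that always lie in the same group never share a symbol. We need partitions $\cP_x$ that are well mixed and still have enough structure to allow corrections.

\section{Switches}\label{sec:switch}

In this section, $\cP$ is a partition of $\Omega$ into groups of size $k$, and $M$ is a matching on $\Omega$, each edge of which lies inside a group. Two edges of $M$ are \emph{separated} if they lie in different groups. A matrix indexed by edges of $M$ is \emph{separated} if it vanishes on all other pairs, including the diagonal. Orient each edge $f=ab$, put $\partial_f=\be_a-\be_b$, and let $\partial_M$ be the matrix with these columns.

\subsection{The effect of a switch}

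\begin{definition}
A \emph{switch} with \emph{support} $S\subseteq M$ is a pair of labellings $(F,F')$. Here $F$ is uniformly random among those compatible with $\cP$, and $F'$ is obtained from $F$ by exchanging the labels at the two ends of every edge of $S$. If $S$ is random, it is independent of $F$. To \emph{flip} $f\in S$ is to exchange the labels at its ends in both $F$ and $F'$.
\end{definition}

The labelling $F'$ is also uniformly distributed, and flips preserve compatibility. For $f=ab\in S$, put $\alpha_f=\be_{F(a)}-\be_{F(b)}\in\mathbb R^k$, and put $\alpha_f=0$ for $f\notin S$. Let $G_{fg}=\langle\alpha_f,\alpha_g\rangle$. Flipping $f$ negates $\alpha_f$. We write $\alpha'_f$ and $G'$ for the values after all flips, and call $\delta:=(G'-G)/2$ the \emph{change} made by the switch.

\begin{lemma}\label{lm:switch}
The change $\delta$ is a symmetric, separated integer matrix, and the flips add $\partial_M\delta\,\partial_M^T$ to $A(F)+A(F')$. Moreover, given $S$, the following hold for edges of $S$.
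\begin{enumerate}[(i)]
\item Given the vectors $\alpha_f$ up to sign, their signs are independent and uniform.
\item Put $\nu=4/(k-1)$. If $f,f',g$ are pairwise separated, then
\[
\E G_{fg}^2=\nu,\quad \E G_{fg}G_{f'g}G_{ff'}=\frac{\nu^2}2,\quad \E|G_{fg}|^3=(1+o(1))\nu,\quad \Pr(G_{fg}=1)=\frac{2-o(1)}k.
\]
\item For any $n$ edges $g\ne f$, the probability that $G_{fg}\neq0$ for all of them is at most $(5/k)^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi,\Phi'$ be the $k\times c$ indicator matrices of $F,F'$. Then
\[
2\bigl(A(F)+A(F')\bigr)=(\Phi+\Phi')^T(\Phi+\Phi')+(\Phi-\Phi')^T(\Phi-\Phi').
\]
Flips preserve $\Phi+\Phi'$, while $\Phi-\Phi'=\sum_f\alpha_f\partial_f^T$. Also $G'_{fg}=\pm G_{fg}$, and $G_{fg}=0$ for distinct edges in one group. This proves the first sentence.

Flipping a fixed edge preserves the law of $F$, which gives (i). Vectors from different groups are independent, with $\E\alpha_f\alpha_f^T=\frac2{k-1}(I-J/k)$. The first two moments in (ii) are the traces of the square and cube of this matrix. The rest of (ii) follows from $\Pr(G_{fg}=1)=\frac{2(k-2)}{k(k-1)}$ and $\Pr(G_{fg}=2)=\frac1{k(k-1)}$.

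For (iii), condition on the labels in the group of $f$. In any other group, at most two edges receive one of the two labels of $f$. One given edge does so with probability at most $4/k$, and two given edges with probability at most $8/(k(k-1))$. Different groups are independent.
\end{proof}

\subsection{Approximate changes}

We use two types of switches. Each comes with sets $L,R\subseteq M$, a number $\theta$, and a random set $L'\subseteq L$.
\begin{itemize}
\item A \emph{square} switch on $W$ has $L=R=W$, support $W$, and $\theta=1/2$. Each edge joins $L'$ independently with probability $1/2$.
\item A \emph{rectangular} switch of type $(L,R,t)$ has $L\cap R=\emptyset$ and $\theta=t/|L|$. The set $L'$ is a uniformly random $t$-subset of $L$, and the support is $L'\cup R$.
\end{itemize}
Put $t_0=\lfloor k/250\rfloor$.

\begin{lemma}\label{lm:round}
Take $N$ independent switches of one type. Let $T$ be a separated $R\times L$ matrix, symmetric in the square case. Suppose that
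\[
m\ge\max(|L|,|R|,k/\theta),\qquad \ell^2\max(m,\|T\|_{[\theta]})\le N\le c^3.
\]
There is a randomized rule for flipping whose total change $\Delta$ has the following properties.
\begin{enumerate}[(a)]
\item In the square case, whp $\|T-\Delta\|_*\le O(\|T\|_*^2/N)+\ell^2\sqrt{Nm}$.
\item In the rectangular case, $\Delta_{LL}=0$, and whp $\|T-\Delta_{RL}\|_{[\theta]}\le\ell^2\sqrt{Nm}$ and $\|\Delta_{RR}\|_*\le\ell N$.
\item In the rectangular case with $t=t_0$, the entries of $\E\Delta_{RL}-T$ are negligible, and the variances of the entries of $\Delta_{RL}$ sum to at most $\frac54\sum_{f,g}|T_{fg}|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $T\ne0$. We treat the switches independently. For $f\in R\setminus L'$, put
\[
\mu_f=\frac2{N\theta\nu}\sum_{g\in L'}G_{fg}T_{fg}.
\]
If $-1\le\mu_f<0$, flip $f$ with probability $|\mu_f|$, independently of the other edges. Make no other flips.

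\emph{The size of $\mu_f$.} Let $\xi=k/(\theta\|T\|_{[\theta]})$, so that $\xi|T_{fg}|\le1$ and $\xi^2\sum_gT_{fg}^2\le k/\theta$. Let $I_g$ indicate that $g\in L'$ and $G_{fg}\ne0$. By Lemma~\ref{lm:switch}(iii), any $n$ of these indicators with $g\neq f$ all equal $1$ with probability at most $(5\theta/k)^n$. Average over the signs, use $\cosh2x\le1+3x^2$ for $|x|\le1$, and expand the product:
\[
\E\exp\Bigl(\pm\xi\sum_{g\in L'}G_{fg}T_{fg}\Bigr)\le\E\prod_g(1+3\xi^2T_{fg}^2I_g)\le\exp(15).
\]
Since $\xi N\theta\nu/2\ge2\ell^2$, we have $|\mu_f|\le1$ whp. Also $|\mu_f|=O(c)$ always. Thus the cut-off at $-1$ has a negligible effect on the expectations below.

\emph{The mean.} Condition on $L'$, on the vectors $\alpha_g$ with $g\in L'$, and on the other vectors up to sign. The vectors $\alpha'_f$ with $f\in R\setminus L'$ are then independent. When $|\mu_f|\le1$, the conditional mean of $\alpha'_f$ is $\mu_f\alpha_f$, which does not depend on the sign of $\alpha_f$.

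Thus $G'_{fg}$ has conditional mean $\mu_fG_{fg}$ for $g\in L'$, and $G'_{ff'}$ has conditional mean $\mu_f\mu_{f'}G_{ff'}$ for distinct $f,f'\in R\setminus L'$. Expand $\mu_f$ and $\mu_{f'}$. Terms in which some vector occurs an odd number of times have mean zero, and the others are given by Lemma~\ref{lm:switch}(ii). Write $H$ for $TT^T/(N\theta)$ with its non-separated entries replaced by zero. Up to negligible errors, we obtain
\begin{equation}\label{eq:mean}
\E\Delta=T+\tfrac14H\quad\text{(square)},\qquad \E\Delta_{RL}=T,\quad\E\Delta_{RR}=H\quad\text{(rectangular)}.
\end{equation}
By \ref{N1} and \ref{N4}, $\|H\|_*\le2\|T\|_{[\theta]}^2/N$. In particular, a single switch has $\|\E G'_{RR}\|=O(1)$.

\emph{Deviations.} We claim that whp
\begin{equation}\label{eq:dev}
\|\Delta_{RL}-\E\Delta_{RL}\|_{[\theta]}=O(\ell\sqrt{Nm}),\qquad \|\Delta_{RR}-\E\Delta_{RR}\|_*=O(\ell\sqrt{Nm}).
\end{equation}
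The entries of $\delta$ are at most $2$ in absolute value. Their second moments are $O(\theta/k)$ on $R\times L$ and $O(1/k)$ on $R\times R$. By Lemma~\ref{lm:bern}, the entries of $\Delta$ deviate by $O(\ell\sqrt{N\theta/k}+\ell^2)$ and $O(\ell\sqrt{N/k}+\ell^2)$, respectively. Since $k/\theta\le m\le N/\ell^2$, this bounds the terms $\len$ and $|\cdot|_\infty$ in \eqref{eq:dev}.

For the operator norms, we treat the sums of the $G'$ and of the $G$ separately; the argument is the same for both. The matrix $G'_{RR}$ is positive semidefinite with norm at most $2m$. So $\|\E(G'_{RR})^2\|=O(m)$, and Lemma~\ref{lm:bern} gives the second bound in \eqref{eq:dev}. This also settles the square case.

In the rectangular case, $G'_{RL}=B_R^TB_L$, where $B_R$ and $B_L$ have the vectors $\alpha'_f$ as columns. We have
\[
\|B_R\|^2\le2m,\qquad\|B_L\|^2\le2t\le2\theta m,\qquad\|\E B_R^TB_R\|=O(1),\qquad\E B_L^TB_L=2\theta I.
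\]
So $\|G'_{RL}\|\le2m\sqrt\theta$, and both second moment matrices of $G'_{RL}$ have norm $O(\theta m)$. Lemma~\ref{lm:bern} now gives the first bound in \eqref{eq:dev}. Parts (a) and (b) follow from \eqref{eq:mean} and \eqref{eq:dev}.

\emph{Variance.} Under the conditioning above, $f$ is flipped with probability at most $|\mu_f|/2$. So the sum of the variances in (c) is at most
\[
N\sum_{f\in R}\E\Bigl[\frac{|\mu_f|}2\sum_{g\in L'}G_{fg}^2\Bigr]
\le\frac1\nu\Bigl((1+o(1))\nu+8t_0(5/k)^2\Bigr)\sum_{f,g}|T_{fg}|\le\frac54\sum_{f,g}|T_{fg}|,
\]
by parts (ii) and (iii) of Lemma~\ref{lm:switch}.
\end{proof}

\subsection{Exact changes}

The number of switches in the next statement is only slightly more than $\Theta$, although the target may have about $c^2$ non-zero entries.

\begin{proposition}\label{prop:exact}
Let $c\le\Theta\le c^2$. There is a list of $\lesssim\Theta$ independent switches, depending only on $\cP$, $M$ and $\Theta$, with the following property. For each fixed symmetric, separated integer matrix $Y$ with $\|Y\|_*\le\Theta$, whp the switches can be flipped so that their total change is exactly $Y$.
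\end{proposition}
\begin{proof}
Form a binary tree with root $M$ by splitting each set of at least $k$ edges into two halves, as equal as possible. For a node $W$, put $m=m_W=300\max(|W|,k)$. Then $\sum_Wm_W\lesssim c$.

Let $T$ be $Y$ minus the change made so far. It is always a symmetric, separated integer matrix. We process the nodes from the root down, with fresh switches at each step. The switches for $W$ have support in $W$, so they affect only $T_{WW}$. On reaching $W$ we will have $\|T_{WW}\|_*\le\Theta_W$, where $\Theta_W=\Theta$ at the root and $\Theta_W=\ell^{15}m_W$ elsewhere.

\emph{Step 1.} Suppose the current bound on $\|T_{WW}\|_*$ is $\beta>\ell^8m$. Lemma~\ref{lm:round}(a), with $\lceil2\ell^2\beta\rceil$ square switches, improves it to $\beta/2$. Repeating this, we reach $\|T_{WW}\|_*\le\ell^8m$ with $O(\ell^2\Theta_W)$ switches.

\emph{Step 2.} Suppose that $W$ has children $L$ and $R$. Put $N=\lceil\ell^{10}m\rceil$ and start with $t=|L|$. If $\|T_{RL}\|_{[\theta]}\le\ell^8m$, then Lemma~\ref{lm:round}(b), with $N$ switches of type $(L,R,t)$, reduces this norm to at most $2\ell^7m$. Now replace $t$ by $\max(t_0,\lceil t/2\rceil)$. The norm at most doubles, so we may repeat. The condition $m\ge k/\theta$ holds throughout, since $t\ge k/300$. After $O(\ell)$ rounds, $t=t_0$ and $\|T_{RL}\|_{[\theta]}\le\ell^8m$.

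\emph{Step 3.} Keep $t=t_0$, and perform $\lceil\ell^2\rceil$ more rounds, each with $N$ switches and target $T_{RL}/2$. By Lemma~\ref{lm:round}(b), the bound $\|T_{RL}\|_{[\theta]}\le\ell^8m$ persists whp. While it holds, part (c) shows that the matrix $T^+_{RL}$ after a round satisfies
\[
\E\|T^+_{RL}\|_F^2\le\bigl(\tfrac14+o(1)\bigr)\|T_{RL}\|_F^2+\tfrac58\sum_{f\in R,\,g\in L}|T_{fg}|\le\tfrac9{10}\|T_{RL}\|_F^2.
\]
Here we used that $T$ is an integer matrix, and that nothing is flipped if $T_{RL}=0$. By Markov's inequality, whp $T_{RL}=0$ at the end.

Steps 2 and 3 leave $T_{LL}$ unchanged and alter $T_{RR}$ by $O(\ell^{13}m)$ in the norm $\|\cdot\|_*$. So both children satisfy the required bound.

\emph{Step 4.} Suppose instead that $W$ is a leaf with at least two edges. After Step 1, $|T_{WW}|_\infty\le300\ell^8$. Take $\lceil\ell^9k\rceil$ switches whose supports are uniformly random subsets of $W$ of size $\min(|W|,t_0)$. Order $W$ linearly, and let $f<g$ be separated. Call a switch \emph{useful} for $(f,g)$ if $G_{fg}=\pm1$ and $G_{fg'}=0$ for all $g'\ne f,g$.

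The support contains $f$ and $g$ with probability bounded away from $0$. Given this, each of the two signs gives a useful switch with probability at least $(2-o(1))/k-t_0(5/k)^2\ge1/k$. So whp each pair has at least $300\ell^8$ useful switches of each sign.

For each pair, flip $f$ in $|T_{fg}|$ useful switches in which $G_{fg}$ and $T_{fg}$ have opposite signs. Each such flip affects only the entries $(f,g)$ and $(g,f)$. The edge $g$ is not flipped in the same switch, since $G_{gf}\neq0$ and $f<g$. Thus $T_{WW}$ becomes zero.

At the end, $T=0$. The numbers and types of the switches do not depend on $Y$, and there are $\lesssim\Theta+\sum_Wm_W\lesssim\Theta$ of them.
\end{proof}

\section{Decomposing an error matrix}\label{sec:decomp}

Switches produce only matrices of the form $\partial_MY\partial_M^T$. We show next that a short, fixed list of matchings accounts for every error. No partition is involved in this section.

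\begin{proposition}\label{prop:decomp}
There are matchings $M_1,\dots,M_h$ on $\Omega$, with $h\lesssim1$ and $|M_a|\le c/8$, having the following property. For every $c\times c$ integer matrix $Z$ with zero diagonal and zero row and column sums, we can write
\[
Z+Z^T=\sum_{a=1}^h\partial_{M_a}Y_a\partial_{M_a}^T,
\]
where the $Y_a$ are symmetric integer matrices with zero diagonal and $\|Y_a\|_*\lesssim\|Z\|_*+c$.
\end{proposition}
\begin{proof}
Identify $\Omega$ with $\mathbb Z_c$, and write $[xy]=\be_x-\be_y$.

\emph{Routing.} Consider the arcs $(x,x+2^i)$ for $0\le i<\lceil\log_2c\rceil$, and let $\partial$ be the matrix whose column for the arc $(x,y)$ is $[xy]$. The binary digits of $j\in\{0,\dots,c-1\}$, in increasing order, define a path from $x$ to $x+j$. Let column $x$ of a matrix $\Psi$ be the average of the indicator vectors of these $c$ paths. Then $\partial\Psi=I-J/c$. The column sums of $\Psi$ are $O(\ell)$, and by translation invariance its row sums are at most $1$.

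Let $z_1,\dots,z_c$ be the columns of $Z$. Round $\Psi(z_1+\dots+z_j)$ to an integer vector $\phi_j$ with $\partial\phi_j=z_1+\dots+z_j$. Note that $\phi_0=\phi_c=0$. The matrix $B$ with columns $\phi_j-\phi_{j-1}$ has zero row sums, $\partial B=Z$, and $|B-\Psi Z|_\infty<2$.

Now round each row of $B\Psi^T$ in the same way, obtaining an integer matrix $Y$ with $Y\partial^T=B$. Then $Z=\partial Y\partial^T$ and $|Y-\Psi Z\Psi^T|_\infty\le3$. By \ref{N2} and \ref{N3}, $\|Y\|_*\lesssim\|Z\|_*+c$.

\emph{Removing adjacent arcs.} We have written $Z$ as a sum of terms $Y_{fg}\partial_f\partial_g^T$. Choose $d\in\mathbb Z_c$ such that neither $d$ nor $2d$ is $0$ or one of the steps $\pm2^i$. Put $x'=x+d$ and $x''=x+2d$. If $f$ and $g$ share an end $x$, then $\partial_f\partial_g^T$ is, up to sign,
\[
[xy][xz]^T=[xx'][xx'']^T+[xx'][x''z]^T+[x'y][xx'']^T+[x'y][x''z]^T.
\]
Call the first term on the right $C_x$. Each of the other three involves two disjoint pairs, except for the last when $y=z$. In that case it equals $[yx'][yx'']^T$. Applying the same identity at $y$ expresses it as $C_y$ plus three terms with disjoint pairs.

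Terms with disjoint pairs have zero diagonal, and the diagonal of $C_x$ is $\be_x$. Since $Z$ has zero diagonal, the total coefficient of each $C_x$ is zero. Hence
\[
Z=\sum_{f\cap g=\emptyset}Y'_{fg}\partial_f\partial_g^T,
\]
where $f,g$ range over the arcs of a fixed digraph of maximum degree $O(\ell)$. Each new term lies within bounded distance of the term it replaces. So $Y'-Y$ has $\lesssim1$ non-zero entries in each row and column, each $\lesssim|Y|_\infty$. By \ref{N3}, $\|Y'\|_*\lesssim\|Z\|_*+c$.

\emph{Splitting into matchings.} Greedily colour the arcs with $\lesssim1$ colours, so that two arcs which meet, or which meet a common arc, get different colours. By subdividing, assume each colour class has at most $c/16$ arcs.

Fix an ordered pair of classes $L,R$, possibly equal. Each component of $L\cup R$ has at most two arcs, so $Y'_{fg}=0$ when $f$ and $g$ lie in one component. Give the components distinct binary strings of length $\lceil\log_2c\rceil$. For each position $i$ and digit $\beta$, the arcs of $L$ with $i$th digit $\beta$ and the arcs of $R$ with $i$th digit $1-\beta$ together form a matching.

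Assign to this matching those entries $Y'_{fg}$, with $f\in L$ and $g\in R$, for which the strings first differ in position $i$ and $f$ has digit $\beta$ there. By \ref{N1}, they form a matrix of norm at most $\|Y'\|_*$. Adding its transpose gives the required $Y_a$.
\end{proof}

\section{Constructing the skeleton}\label{sec:build}

Put $K=\lceil c^{\eps/40}\rceil$, so $K\le k$ and $K=O(c^{1/80})$. We write $a\approx b$ for $a=b+O(\tau)$, where $\tau=e/K^7$. By Lemma~\ref{lm:params}, $\tau$ exceeds $\sqrt e$ by a positive power of $c$.

\begin{definition}
A \emph{plan} gives each column $j$ a permutation $\pi_j$ of $[K]$ and a \emph{mark} $m_j\in[K]$. Its \emph{plain} and \emph{marked cells} are, for $s,u\in[K]$,
\[
\Omega_{su}=\{j:\pi_j(s)=u,\ m_j\ne s\},\qquad\Omega^*_{su}=\{j:\pi_j(s)=u,\ m_j=s\}.
\]
The plan is \emph{balanced} if $|\Omega_{su}|=kp_{su}$ and $|\Omega^*_{su}|=kd_{su}$ for integers $p_{su}\approx e/K-e/K^2$ and $d_{su}\approx e/K^2$.

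A \emph{grouping} splits every cell into groups of size $k$. It defines partitions $\cP_0,\dots,\cP_K$ of $\Omega$. For $s\ge1$, the partition $\cP_s$ consists of the groups in the cells $\Omega_{su}$ and $\Omega^*_{su}$, $u\in[K]$. The partition $\cP_0$ consists of the groups in all marked cells.
\end{definition}

\subsection{From plans to skeletons}

\begin{lemma}\label{lm:factor}
Let $0<\gamma\le1/2$ and $0\le\eta\le\gamma/21$. Consider a bipartite graph with $n$ vertices on each side and minimum degree at least $(1-\eta)D$. Suppose that sets of sizes $a$ and $b$ on opposite sides always span at most $Dab/n+\eta D(a+b)$ edges. Let $\varphi$ be an integer function on the vertices, with equal sums on the two sides and $|\varphi-(1-\gamma)D|\le\eta D$. Then there is a subgraph with degrees $\varphi$.
\end{lemma}
\begin{proof}
We check Ore's condition for sets $A,B$ of sizes $a,b$. It is unchanged if we exchange the sides and replace $A,B$ by the complements of $B,A$. So assume $a+b\le n$. If $b\ge2a$, then $\varphi(A)\le\varphi(B)$. Otherwise, the number of edges from $A$ to the complement of $B$ exceeds $\varphi(A)-\varphi(B)$ by at least
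\[
D\Bigl(\gamma a+(1-\gamma)b-\frac{ab}{a+b}-7\eta a\Bigr)=D\Bigl(\frac{\gamma a^2+(1-\gamma)b^2}{a+b}-7\eta a\Bigr)\ge Da\Bigl(\frac\gamma3-7\eta\Bigr)\ge0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:skel}
For any grouping of a balanced plan, there are a skeleton and a partition of $X$ into \emph{sectors} $X_0,\dots,X_K$, each of size between $r/(2K)$ and $2r/K$, such that $\cP_x=\cP_s$ for all $x\in X_s$.
\end{proposition}
\begin{proof}
Partition $X$ and $U$ at random into $X_0,\dots,X_K$ and $U_0,\dots,U_K$, with $|X_s|=|U_s|=\lfloor r/(K+1)\rfloor$ for $s\ge1$. Whp every vertex has $\approx D:=e/(K+1)$ neighbours in each part on the opposite side. Fix such partitions. We decompose $\Gamma$ into the following graphs, for $s,u\in[K]$:
\begin{itemize}
\item a $p_{su}$-regular graph $\Gamma_{su}$ on $X_s\cup U_u$,
\item a $d_{su}$-regular graph $\Gamma^*_{su}$ on $X_s\cup X_0\cup U_u\cup U_0$.
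\end{itemize}
Note that the numbers $p_{su}+d_{su}$ sum to $e$ over either index, and the $d_{su}$ sum to $e$ over both.

The incidence matrix of the design differs from $(e/r)J$ by a matrix of norm $\sqrt{e-\lrrc}$. So sets of sizes $a,b$ span at most $eab/r+\sqrt{eab}$ edges of $\Gamma$. Thus Lemma~\ref{lm:factor} applies to $\Gamma[X_s,U_u]$, with $\gamma=K^{-2}$, $\eta=O(K^{-6})$ and $\varphi=p_{su}\approx(1-\gamma)D$. This gives $\Gamma_{su}$. Put the other edges of $\Gamma[X_s,U_u]$ into $\Gamma^*_{su}$.

For $x\in X_s$ with $s\ge1$, split the edges from $x$ to $U_0$ uniformly at random into $K$ sets, of sizes
\[
p_{su}+d_{su}-\deg(x,U_u)\approx D/K\qquad(u\in[K]).
\]
These sizes add up to $\deg(x,U_0)$, as they must. Put the $u$th set into $\Gamma^*_{su}$. Treat the edges from each $U_u$ to $X_0$ in the same way. Every vertex of $X_s\cup U_u$ now has degree exactly $d_{su}$ in $\Gamma^*_{su}$. Whp every vertex of $X_0\cup U_0$ has degree $\approx D/K$ in it, and so lacks $\varphi_{su}\approx D/K^2$ edges.

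Counting the edges placed so far shows that $\varphi_{su}$ has the same sum on $X_0$ as on $U_0$. Also $\sum_{s,u}\varphi_{su}$ is the degree function of $\Gamma[X_0,U_0]$. Distribute the edges of this last graph independently and uniformly among $K^2-1$ graphs. Whp all their degrees are $\approx D':=D/(K^2-1)$. In each of them, the number of edges between given sets of sizes $a,b$ exceeds its mean by $\tau(a+b)$ with probability at most $\exp(-\tau^2(a+b)/e)$. This beats the number $r^{a+b}$ of choices for the sets.

Hence Lemma~\ref{lm:factor} applies to each of these graphs, with $D'$ in place of $D$, $\gamma=K^{-2}$ and $\eta=O(K^{-4})$. We use them to complete all but one of the $\Gamma^*_{su}$. The unused edges have exactly the degrees needed to complete the last.

By K\H onig's theorem, split $\Gamma_{su}$ and $\Gamma^*_{su}$ into perfect matchings of their vertex sets, which we call \emph{factors}. Assign the factors bijectively to the groups in $\Omega_{su}$ and $\Omega^*_{su}$, respectively. A column $j$ lies in one group of each of $\cP_1,\dots,\cP_K$, and exactly one of these is in a marked cell. Since $\pi_j$ is a permutation, the corresponding $K$ factors form a perfect matching of $\Gamma$, which we give to $j$. Each edge is then used by exactly one group, and the partitions $\cP_x$ are as stated.
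\end{proof}

\subsection{A random plan}

Let $Q_s$ denote the orthogonal projection of $\mathbb R^\Omega$ onto the vectors that have sum zero and are constant on each group of $\cP_s$.

\begin{proposition}\label{prop:plan}
Let $\mathcal M$ be a list of $\lesssim K^{3/4}$ matchings on $\Omega$, each with at most $c/8$ edges, such that any pair of columns is an edge of $\lesssim1$ of them. There are a constant $w=w(\eps)$, disjoint $w$-sets $I(M)\subseteq[K]$ for $M\in\mathcal M$, and a grouping of a balanced plan, such that:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} for any distinct edges $f,g$ of $M\in\mathcal M$, there is $s\in I(M)$ such that $f$ and $g$ lie inside two different groups of $\cP_s$;
\item\label{G2} any two columns share a group in $\lesssim1$ of the partitions $\cP_0,\dots,\cP_K$;
\item\label{G3} $\|\sum_{s=0}^KQ_s\|\lesssim\sqrt K$.
\end{enumerate}
\end{proposition}
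\begin{proof}
Put $t=\lceil400/\eps\rceil$ and $w=4t+11$. Let the sets $I(M)$ partition $[K']$, where $K'=w|\mathcal M|\le K^{4/5}$. Put $M(s)=M$ for $s\in I(M)$, and $M(s)=\emptyset$ for $s>K'$.

\emph{The plan.} For $s=1,\dots,K$ in turn, each edge of $M(s)$ draws a uniformly random element of $[K]$. Each of its ends $j$ takes this element as $\pi_j(s)$, unless $\pi_j$ has already used it; in that case we say that $j$ \emph{clashes} at $s$. Any column still without a value at $s$ takes a uniformly random unused value. The marks are independent and uniform.

Given the past, a clash has probability at most $K'/K\le K^{-1/5}$. So a given column clashes at $t$ indices of a given $I(M)$ with probability at most $2^wK^{-t/5}=O(c^{-2})$. With probability $1-o(1)$, this never happens.

Each pair $(\pi_j,m_j)$ is uniformly distributed. These pairs are mutually independent over any independent set of the graph $\bigcup_sM(s)$, and $\Omega$ is a union of at most $K$ such sets. Hence, for any bounded functions $\psi_j$, whp
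\begin{equation}\label{eq:stats}
\sum_j\psi_j(\pi_j,m_j)=\E\sum_j\psi_j(\pi_j,m_j)+O(c^{2/3}).
\end{equation}
Fix an outcome with fewer than $t$ clashes for each column and each $I(M)$, in which \eqref{eq:stats} holds for the polynomially many sums used below.

We now make all cell sizes divisible by $k$, in three passes. In each pass, fewer than $k$ columns are changed for each pair $(s,u)$.
\begin{enumerate}[(1)]
\item For $s,u<K$, exchange $\pi_j(s)$ and $\pi_j(K)$ for some columns with $\pi_j(s)=u$ and $\pi_j(K)=K$, so that $k$ divides $|\Omega_{su}\cup\Omega^*_{su}|$. As these sizes sum to $c$ over either index, they are then all divisible by $k$.
\item If exactly one of $s,u$ equals $K$, make $|\Omega^*_{su}|$ divisible by $k$ by moving the marks of some of its columns $j$ to indices $s'<K$ with $\pi_j(s')<K$.
\item For $s,u<K$, make $|\Omega^*_{su}|$ divisible by $k$ by moving to $K$ the marks of some of its columns with $\pi_j(K)=K$.
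\end{enumerate}
The size of $\Omega^*_{KK}$ is then divisible by $k$ as well. By \eqref{eq:stats}, each choice is made among at least $c/(2K^3)$ columns, while only $O(kK^2)=O(c^{2/3})$ columns are changed in all. So we may change each column at most once, and the estimates \eqref{eq:stats} remain valid. The plan is now balanced.

Call an edge of $M(s)$ \emph{kept} at $s$ if its ends lie in the same plain cell $\Omega_{su}$. This can fail only through a clash, an exchange or a mark at one of its ends. So an edge of $M$ is kept at all but at most $2(t+1)$ indices of $I(M)$. By \eqref{eq:stats} and $|M|\le c/8$, the kept edges cover at most half of each plain cell.

\emph{The grouping.} Split the marked cells arbitrarily. For a plain cell $\Omega_{su}$, take a table with $k$ layers and $p_{su}$ positions in each layer. Pair up the layers, leaving one single if $k$ is odd. Place the kept edges uniformly at random, each in one position of a pair of layers. Then place the other columns uniformly at random in the free places. The $k$ columns in the same position form a group. Do this independently for all plain cells.

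Two columns of $\Omega_{su}$ that do not form a kept edge share a group with probability $O(1/p_{su})=O(K/e)$. Two edges of $M$ are both kept at seven or more indices of $I(M)$, so \ref{G1} fails for them with probability $O((K/e)^7)=O(c^{-3})$. Similarly, two columns share a group in a plain cell by chance at seven or more indices with probability $O((K^2/e)^7)=O(c^{-3})$. They share a group in a marked cell in at most two partitions, and form a kept edge at $\lesssim1$ indices. So \ref{G1} and \ref{G2} hold with probability $1-o(1)$.

For \ref{G3}, let $z\in\mathbb R^\Omega$ be a unit vector with sum zero, and write $z(B)=\sum_{j\in B}z_j$. Then $z^TQ_sz$ is the sum of $z(B)^2/k$ over the groups $B$ of $\cP_s$. The groups in marked cells contribute at most $2$ to $\sum_sz^TQ_sz$.

The law of each table is unchanged if we permute the positions independently in each pair of layers and in the single layer. After such a random permutation, each $z(B)$ is a sum of independent terms. Computing its mean and variance shows that the expected contribution of $\Omega_{su}$ is at most
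\[
\frac{z(\Omega_{su})^2}{|\Omega_{su}|}+\frac2k\sum_{j\in\Omega_{su}}z_j^2.
\]
The second terms sum to at most $2K/k\le2$.

For the first terms, let $P_j\in\mathbb R^{K^2}$ be the permutation matrix of $\pi_j$ minus $J/K$, written as a vector. The covariance matrix of a uniformly random permutation matrix has norm $1/(K-1)$. Applying \eqref{eq:stats} to each entry gives $\|\sum_jP_jP_j^T\|\le c/(K-1)+O(K^2c^{2/3})=O(c/K)$. Hence
\[
\sum_{s,u}z(\Omega_{su}\cup\Omega^*_{su})^2=\Bigl\|\sum_jz_jP_j\Bigr\|^2=O(c/K).
\]
Also $\sum_{s,u}z(\Omega^*_{su})^2\le\max|\Omega^*_{su}|=O(c/K^2)$. So the first terms sum to $O(1)$, and $\|\sum_s\E Q_s\|=O(1)$. The $Q_s$ are independent and have norm at most $1$, so Lemma~\ref{lm:bern} gives \ref{G3} whp.
\end{proof}

\section{Existence of triple arrays}\label{sec:proofs}

Put $b=\lceil K^{3/4}\rceil$. Take the matchings $M_1,\dots,M_h$ of Proposition~\ref{prop:decomp}, and independent uniformly random permutations $\sigma_1,\dots,\sigma_b$ of $\Omega$. A given pair of columns is an edge of $\sigma_l(\bigcup_aM_a)$ for four values of $l$ with probability at most $(bh/(c-1))^4=o(c^{-2})$. So we can fix the $\sigma_l$ so that the list $\mathcal M$ of all $\sigma_l(M_a)$ satisfies the hypotheses of Proposition~\ref{prop:plan}. Fix the resulting grouping, and a skeleton for it given by Proposition~\ref{prop:skel}.

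\subsection{Resolvable triple arrays}

\begin{lemma}\label{lm:error}
Let $X'\subseteq X$, and for $x\in X'$ let $F_x$ be a uniformly random labelling compatible with $\cP_x$. Suppose that $X'$ splits into three sets, on each of which the labellings are independent. Then whp
\[
\Bigl\|\sum_{x\in X'}\bigl(A(F_x)-\bar A\bigr)\Bigr\|_*\lesssim r/\sqrt K.
\]
\end{lemma}
\begin{proof}
Let $x\in X_s$. Off the diagonal, $\E A(F_x)$ is $0$ within groups and $1/k$ elsewhere. So $\E A(F_x)-\bar A$ annihilates the all-ones vector and acts as $\frac{e-1}{c-1}I-Q_s$ on its orthogonal complement. As the $Q_s$ are positive semidefinite, \ref{G3} shows that the sum of these matrices over $X'$ has operator norm $\lesssim r/k+r/\sqrt K$.

The entries of $\E A(F_x)-\bar A$ have absolute value at most $1/k$ within groups, and at most $1/c$ elsewhere. By \ref{G2}, each row of the sum has at most $(K+1)k$ entries that are $\lesssim r/(Kk)$, and its other entries are at most $r/c$. So the sum has $\len\lesssim r/\sqrt{Kk}$ and $|\cdot|_\infty\lesssim r/(Kk)$. The mean therefore satisfies the stated bound.

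Next, $A(F_x)-J/k$ is $e$ times an orthogonal projection, and its mean has norm at most $1$. Apply Lemma~\ref{lm:bern} to each of the three sets. The deviation from the mean is whp $\lesssim\sqrt{re}$ in operator norm and $\lesssim\sqrt{r/k}$ in each entry. So its norm $\|\cdot\|_*$ is $\lesssim\sqrt{rc}\le r/\sqrt K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We find labellings as in Proposition~\ref{prop:constr}. Put $\Theta=r/K^{9/8}$, so $c\le\Theta\le c^2$. For $M\in\mathcal M$ and $s\in I(M)$, let $M^s$ be the set of edges of $M$ that lie inside a group of $\cP_s$. Take two independent copies of the list of switches that Proposition~\ref{prop:exact} gives for $\cP_s$, $M^s$ and $\Theta$. Use the two labellings of each switch as the labellings of two lines of $X_s$. There is room for this, since the number of switches is $\lesssim\Theta$ and hence $o(r/K)$. Give all other lines independent uniformly random compatible labellings.

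Let $X^2$ be the set of lines used by all the second copies, and put $X^1=X\setminus X^2$. The labellings on $X^1$ are independent of the switches on $X^2$, and conversely. We will correct the error of each set by the switches of the other.

Choose a symmetric integer matrix $N_2$ with the same diagonal and row sums as $|X^2|\bar A$, and with all entries within $1$ of it. To do so, round the off-diagonal entries down and add the adjacency matrix of a regular graph of the appropriate degree. Such a graph exists because $c(e-1)$ and $c(c-1)$ are even. Put $N_1=r\bar A-N_2$, and
\[
E_i=N_i-\sum_{x\in X^i}A(F_x)\qquad(i=1,2).
\]
Each $E_i$ is a symmetric integer matrix with zero diagonal and zero row sums. By Lemma~\ref{lm:error} and \ref{N3}, whp $\|E_i\|_*\lesssim r/\sqrt K$.

Condition on labellings of $X^1$ for which this bound holds for $E_1$. The odd entries of $E_1$ form a graph with even degrees. Orient it so that in-degrees equal out-degrees, and round $E_1/2$ up along the arcs and down against them. This gives an integer matrix $Z$ with zero diagonal, zero row and column sums, and $Z+Z^T=E_1$.

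For $0\le l\le b$, round $(l/b)Z$ to an integer matrix with zero row and column sums, changing each entry by less than $1$. Let $Z_1,\dots,Z_b$ be the successive differences. They have zero diagonal and sum to $Z$, and
\[
\|Z_l\|_*\le\|Z\|_*/b+2c\lesssim r/K^{5/4}.
\]
Apply Proposition~\ref{prop:decomp} to $Z_l$, with the columns relabelled by $\sigma_l$. We obtain
\[
E_1=\sum_{M\in\mathcal M}\partial_MY_M\partial_M^T,\qquad\|Y_M\|_*\lesssim r/K^{5/4}.
\]

For $s\in I(M)$, let $\chi_s(f,g)$ be $1$ if $f$ and $g$ lie inside two different groups of $\cP_s$, and $0$ otherwise. By \ref{N1}, entrywise multiplication by $\chi_s$ at most doubles $\|\cdot\|_*$, and multiplication by $1-\chi_s$ at most triples it. Assign each off-diagonal entry of $Y_M$ to the first $s\in I(M)$ with $\chi_s(f,g)=1$; there is one, by \ref{G1}. This writes $Y_M$ as a sum of $w$ symmetric integer matrices. The one for $s$ is indexed by $M^s$, is separated for $\cP_s$, and has norm at most $3^w\|Y_M\|_*\le\Theta$.

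These matrices are determined by $E_1$, so they are independent of the switches on $X^2$. By Proposition~\ref{prop:exact} and Lemma~\ref{lm:switch}, whp these switches can be flipped so as to add exactly $E_1$ to $\sum_xA(F_x)$. By the same argument, whp the switches on $X^1$ can be flipped so as to add exactly $E_2$.

Both statements concern the original labellings, so there is an outcome for which both hold. Perform both sets of flips. The labellings remain compatible, and $\sum_xA(F_x)$ becomes $N_1+N_2=r\bar A$.
\end{proof}

\subsection{Non-resolvable triple arrays}

\begin{proof}[Proof of Theorem~\ref{thm:nonres}]
Let the symmetric design be a projective plane, so $r=e^2-e+1$. We use the notation from the proof of Proposition~\ref{prop:skel}. Choose a line $x_0\in X_1$ and two of its neighbours $i,i'\in U_1$ in $\Gamma_{11}$. Exactly $e$ factors cover $U_1$, and their groups partition $\Omega$. For each such factor $\phi$, let $x(\phi)$ and $x'(\phi)$ be the lines it matches to $i$ and $i'$. The maps $x$ and $x'$ are bijections onto the lines through $i$ and through $i'$, respectively. We first arrange that
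\begin{equation}\label{eq:twins}
F_{x(\phi)}=F_{x'(\phi)}\quad\text{for all }\phi.
\end{equation}

These conditions join the $2e-1$ lines through $i$ or $i'$ into pairs, apart from one triple, which contains $x_0$ and lies in $X_1$. If a pair or the triple lies in one sector, give its lines a common uniformly random compatible labelling. Any other pair comes from one of the $O(e/K)$ factors of the graphs $\Gamma^*_{s1}$. Give it a fixed labelling compatible with both partitions. One exists by K\H onig's theorem, applied to the $k$-regular bipartite multigraph whose vertices are the groups of the two partitions and whose edges are the columns.

Any compatible labelling has $\|A(F)-\bar A\|_*=O(e)$ by \ref{N3} and the bound $\|\bar A\|_*=O(e)$. So the fixed labellings contribute $O(e^2/K)=O(r/K)$ to the error. The random ones are covered by Lemma~\ref{lm:error}. Since $e=o(r/K)$, we may keep all these lines out of the switches and put them in $X^1$. The proof of Theorem~\ref{thm:main} now gives a resolvable triple array satisfying \eqref{eq:twins}.

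For each $\phi$, let $j(\phi)$ be the column in the group of $\phi$ with label $1$ under $F_{x(\phi)}$. These $e$ columns are distinct. Column $j(\phi)$ has $(x(\phi),1)$ in row $i$ and $(x'(\phi),1)$ in row $i'$. Exchange these two entries, for every $\phi$.

The contents of the columns are unchanged. The rows $i$ and $i'$ have exchanged their sets of symbols with label $1$, and nothing else. So no row repeats a symbol, and any two rows still share exactly one symbol with each label. This gives (RR). By \eqref{eq:twins}, each column contains as many symbols $(x,1)$ with $i\in x$ as with $i'\in x$. So (RC) still holds, and the new array is a triple array.

Finally, let $x\ne x_0$ be a line through $i$. The symbol $(x,1)$ now occurs in the rows $(x\setminus\{i\})\cup\{i'\}$. This set is not a line, and no other symbol occurs in exactly these rows. As $k>1$, the array is not resolvable.
\end{proof}

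\begin{proof}[Proof of Corollary~\ref{cor:family}]
Here $e=q^2+1$, $k=\lrr=q+1$, $\lcc=q(q^2-q+1)$ and $\lrrc=1$. For large $q$ we have $r\ge c^{5/4}$ and $v>r+c-1$. Apply Theorems~\ref{thm:main} and~\ref{thm:nonres} to the plane $\PG(2,q^2)$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{The range of the theorem}

Some restriction on the shape of the array is needed in Theorem~\ref{thm:main}. The parameters $((n+1)\times n^2,n(n+1))$ are admissible for resolvable triple arrays, and the symmetric 2-$(n+1,n,n-1)$ design always exists. But an array on these parameters gives an affine plane of order $n$ \cite[Section~8]{GO}, and the Bruck--Ryser theorem \cite{BR} excludes infinitely many $n$.

Our results do not touch Agrawal's conjecture itself, or the series of parameters from $\PG(3,q)$ proposed in \cite{GO}. In both settings the resolvable parameter sets have $r<c$.

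\subsection{Open questions}

The constant $c_0$ given by the proof is very large, so the small members of the series in Corollary~\ref{cor:family} remain open. The first of them has $q=3$.

\begin{problem}
Construct a $(91\times40,364)$-triple array.
\end{problem}

The proof uses the margin $r/c\ge c^\eps$ both to accommodate the switches and to mix the partitions.

\begin{question}
Does Theorem~\ref{thm:main} hold whenever $r/c$ exceeds an absolute constant?
\end{question}

The arrays of Theorem~\ref{thm:nonres} are not resolvable, but their parameters are admissible for resolvable arrays.

\begin{question}
Are there infinitely many non-extremal triple arrays whose parameters are not admissible for resolvable triple arrays in either orientation?
\end{question}

\end{document}
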